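\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Dimension-free bounds for the effective cone of $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define by explicit inequalities a rational polyhedral cone containing the pseudo-effective cone of $\M_{0,n}$. We prove that the two cones agree up to constants that depend neither on $n$ nor on the ground field. Precisely, if a class satisfies our inequalities and involves only Kapranov centers of codimension less than $k$, then it becomes pseudo-effective when its degree is multiplied by $3000k^6$. For the same classes, boundary and hypertree divisors miss the effective cone by a factor of order at least $n^{1-3/(k-1)}$. For F-nef classes we obtain a bound with no dependence on the codimension. For instance, an F-nef class invariant under a transitive group of permutations is effective once its degree is multiplied by $24$. The sections come from correlation inequalities for Hilbert series.
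\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\M_{0,n}$ of stable rational curves is an iterated blow-up of $\PP^{n-3}$ along linear subspaces \cite{Kap93,Has03}. To know its pseudo-effective cone $\Eff(\M_{0,n})$ is therefore to know, asymptotically, the least degree of a hypersurface with prescribed multiplicities along these subspaces. Doran, Giansiracusa and Jensen \cite{DGJ} encoded such hypersurfaces as balanced simplicial complexes and classified the generators of degree two. They found that effectivity depends on the characteristic and that the hypertree conjecture of \cite{CT13} is false, and they asked whether any structure governs the totality of effective classes.

The cone is now known not to be polyhedral for any $n\ge7$, so no finite list of generators or inequalities can give an exact answer. The following questions remain.
\begin{enumerate}
\item Is there a finite list that computes the least degree up to a factor which stays bounded as $n\to\infty$?
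\item By how much can the least degree depend on the characteristic?
\item Do boundary and hypertree divisors at least give its order of magnitude?
\item How close to effective is a class that is non-negative on all F-curves?
\end{enumerate}
We answer the first three questions in each fixed codimension, and the fourth for classes with transitive symmetry.

\begin{theorem}
Fix $k\ge3$. In (1)--(3), multiplicities are assigned arbitrarily to the centers of codimension less than $k$.
\begin{enumerate}
\item[(1+2)] For every $n$ and every field, the asymptotic least degree lies between the value of an explicit linear program and $3000k^6$ times that value. The program does not depend on the field.
\item[(3)] For suitable multiplicities, every combination of boundary and hypertree divisors that achieves them has degree at least $c_kn^{1-3/(k-1)}$ times the least degree, where $c_k>0$.
\item[(4)] If an integral F-nef class is invariant under a transitive subgroup of $S_n$, then multiplying its degree by $24$ gives an effective class.
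\end{enumerate}
\end{theorem}

\begin{remark}
We do not obtain one absolute constant for the whole cone. Our bound for arbitrary classes (Corollary \ref{cor:all}) loses a power of the codimension of each center. Nor do we decide whether F-nef classes are themselves effective.
\end{remark}

\subsection{Earlier results and related ideas}

The effective cone of $\M_{0,6}$ is spanned by the boundary and the Keel--Vermeire divisors \cite{HT02}, whose sections generate the Cox ring \cite{Cas09}. Further extremal divisors for $n\ge7$ were found in \cite{CT13,Opi16,DGJ,DSJ}. The Cox ring was first shown to be infinitely generated, for large $n$, by Castravet and Tevelev \cite{CT15}. Non-polyhedrality of $\Eff(\M_{0,n})$ is due to Castravet, Laface, Tevelev and Ugaglia for $n\ge10$ \cite{CLTU}, to Mullane for $n\ge8$ \cite{Mul25}, and to Braun for $n=7$ \cite{Bra26}. These results exhibit particular rays and faces, whereas ours estimate the cone in all directions of a given codimension.

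The F-conjecture \cite{GKM} predicted that F-nef classes are nef, and in particular pseudo-effective. Pixton found a nef class that is not an effective sum of boundary divisors \cite{Pix13}, and Alexeev has disproved the conjecture itself \cite{Ale26}.

Several of our tools have antecedents. The inequalities defining our cone iterate the test-curve argument of Keel and McKernan \cite{KM96}. Proposition \ref{prop:harris} reduces, for monomial ideals, to the Harris inequality \cite{Har60}. Nie and Wang \cite{NW15} applied the related FKG inequality to Hilbert functions through initial ideals. Proposition \ref{prop:exist} plays the role of the Lov\'asz local lemma, for which a version about subspaces appears in \cite{AKS12}. In \S\ref{sec:compare} we use the duality between covers and spread measures \cite{FKNP} and a second moment estimate in a planted model, in the spirit of \cite{MNSZ}.

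\subsection{Statement of the results}\label{sec:statement}

Let $n\ge5$, put $N=n-1$, and fix a field $\Bbbk$. Placing the last marked point at infinity identifies $\PP^{n-3}$ with the projectivization of $\Bbbk^N/\Bbbk\cdot(1,\dots,1)$. The centers of Kapranov's blow-up are the diagonals $\{x_i=x_j\text{ for all }i,j\in I\}$, where $I\subset[N]$ and $3\le|I|\le N-1$. The diagonal indexed by $I$ has codimension $|I|-1$, and we call its exceptional divisor $E_I$. (In \cite{DGJ} this divisor is indexed by the complement of $I$.) Every real divisor class is uniquely of the form
\[
D(d,m)=dH-\sum_I m_IE_I ,
\]
and $d$ is its \emph{degree}. The remaining boundary divisors are $B_{ij}=H-\sum_{I\ni i,j}E_I$.

A \emph{word} is a sequence of distinct letters from $[N]$. The word $\phi$ followed by the letter $i$ is written $\phi i$.

\begin{definition}\label{def:P}
An \emph{elimination scheme} is a function $\delta\ge0$ on words such that the \emph{drops} $a_i(\phi):=\delta(\phi)-\delta(\phi i)$ are non-negative and
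\begin{equation}\label{eq:drop}
\sum_{i\notin\phi}a_i(\phi)\ \ge\ 2\delta(\phi)\qquad\text{for every word }\phi .
\end{equation}
For a word $\pi$ of length $N$, put $u_i(\pi)=a_i(\phi)$, where $\phi$ is the part of $\pi$ preceding $i$. The cone $\cP_n$ consists of the classes $D(d,m)$ for which there is an elimination scheme with
\[
\delta(\varnothing)\le d\qquad\text{and}\qquad\sum_{i\in I}u_i(\pi)\ge m_I\quad\text{for all }\pi\text{ and }I .
\]
\end{definition}

As a linear projection of a rational polyhedral cone, $\cP_n$ is rational polyhedral.

We also define a cone by generators. Let $b_1,\dots,b_N$ be positive reals, and order $[N]$ so that the $b_j$ are non-increasing. For $T\subseteq[N]$ with $|T|\ge2$, let $T^-$ be $T$ without its first element, and let $T^\circ$ be $T$ without its first two elements.

\begin{definition}\label{def:L}
Let $\cT$ be a finite set of pairs $(T,w)$, with $T\subseteq[N]$, $|T|\ge3$ and $w$ a positive integer. We call $(b,\cT)$ \emph{admissible} if $\prod_{j\in T^-}(4w/b_j)\le\frac12$ for every $(T,w)\in\cT$. Its class is $D(d,m)$, where
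\[
d=d(b,\cT):=2\sum_jb_j+\sum_{(T,w)\in\cT}8w\prod_{j\in T^\circ}\frac{4w}{b_j},
\qquad
m_I=\max\{w:(T,w)\in\cT,\ T\subseteq I\},
\]
and $\max\varnothing=0$. The cone $\cL_n$ is the closed cone spanned by these classes and the boundary divisors.
\end{definition}

Neither cone depends on $\Bbbk$. Our main theorem compares them.

\begin{theorem}\label{thm:main}
Over every field, $\cL_n\subseteq\Eff(\M_{0,n})\subseteq\cP_n$. Conversely, let $k\ge3$. If $D(d,m)\in\cP_n$ and $m_I=0$ whenever $|I|>k$, then $D(3000k^6d,\,m)\in\cL_n$.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $m\ge0$, and suppose that $D(d,m)$ is pseudo-effective over some field, or merely lies in $\cP_n$. Then, with $C=2\cdot10^5$, the class
\[
dH-\sum_I\frac{m_I}{C|I|^7}\,E_I
\]
is pseudo-effective over every field.
\end{corollary}

For F-nef classes the codimension plays no role. Note that $d-m_{[N]\setminus i}$ is the degree of $D(d,m)$ on a fiber of the map forgetting the $i$-th point.

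\begin{theorem}\label{thm:F}
Let $D(d,m)$ be an integral F-nef class, and let $a=\max_{i\in[N]}(d-m_{[N]\setminus i})$. Then $D(9aN,m)$ is effective over every field. If $D(d,m)$ is invariant under a transitive subgroup of $S_n$, then $D(24d,m)$ is effective.
\end{theorem}

Finally, no short list of divisors can replace $\cL_n$ in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:few}
Let $\mathcal C$ be a cone spanned by $G\ge3$ pseudo-effective classes, and let $3\le k\le N-1$. There is an effective class $D(d,m)$, with $m$ supported on sets of size $k$, such that $D(Kd,m)\in\mathcal C$ implies
\[
K\ \ge\ \frac{N}{48k^2\,(2N\log G)^{1/(k-1)}} .
\]
\end{theorem}

The outer bound in Theorem \ref{thm:main} is proved in \S\ref{sec:schemes}, the inner bound in \S\ref{sec:hilbert}, and the converse in \S\ref{sec:compare}. Theorems \ref{thm:F} and \ref{thm:few} are proved in \S\ref{sec:F} and \S\ref{sec:few}.

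\subsection{An example: triple systems}

Let $\cF$ be a family of triples in $[N]$ such that every point lies in exactly $r\ge1$ triples and no pair lies in two. We ask when $dH-\sum_{I\in\cF}E_I$ is pseudo-effective. Each $B_{ij}$ contributes to at most one triple, so a sum of boundary divisors needs $d\ge Nr/3$.

Taking all $b_j=8\sqrt r$ and $\cT=\cF\times\{1\}$ shows that $d=18N\sqrt r$ is enough. In the other direction, keep each point independently with probability $\theta=1/(3\sqrt r)$. The expected number of surviving triples that meet no other surviving triple is at least $\frac{Nr}{3}\theta^3(1-3r\theta^2)$. By Lemma \ref{lem:average} this is at most $\theta^2d$, so $d\ge\frac2{27}N\sqrt r$.

For a Steiner triple system the least degree thus has order $n^{3/2}$, while the boundary needs order $n^2$.

\section{Background: sections as polynomials}

Let $R=\Bbbk[x_1,\dots,x_N]$. For $I\subseteq[N]$ with $|I|\ge2$, let $\pp_I=(x_i-x_j:i,j\in I)$. For $F\ne0$, let $\ord_IF$ be the largest $w$ with $F\in\pp_I^w$. Then $\ord_IF\ge\ord_TF$ for $T\subseteq I$.

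By Kapranov's description, which holds over any field \cite{Kap93,Has03}, the sections of an integral class $D(d,m)$ are the forms $F\in R$ of degree $d$ that satisfy $\ord_IF\ge m_I$ for all $I$ and are \emph{translation invariant}: $F(x_1+s,\dots,x_N+s)=F(x_1,\dots,x_N)$. Their supports are the balanceable complexes of \cite{DGJ}. Invariance costs nothing in an existence argument.

\begin{lemma}\label{lem:section}
If $\bigcap_I\pp_I^{m_I}$ contains a nonzero polynomial of degree at most $d$, then the integral class $D(d,m)$ is effective.
\end{lemma}

\begin{proof}
The ideals are homogeneous, so we may take the polynomial $F$ to be homogeneous. The coefficient of the highest power of $s$ in $F(x_1+s,\dots,x_N+s)$ is a nonzero translation invariant form of degree at most $d$. It lies in each $\pp_I^{m_I}$, since these ideals are generated by invariants. Now add a multiple of the effective class $H$.
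\end{proof}

\section{Elimination schemes}\label{sec:schemes}

\begin{proposition}\label{prop:outer}
We have $\Eff(\M_{0,n})\subseteq\cP_n$.
\end{proposition}

\begin{proof}
Since $\cP_n$ is a closed cone, it is enough to treat a class with a nonzero section $F$. Put $F_\varnothing=F$, and let $F_{\phi i}$ be the leading coefficient of $F_\phi$ as a polynomial in $x_i$. Each $F_\phi$ is a nonzero translation invariant form in the variables outside $\phi$. Set $\delta(\phi)=\deg F_\phi$, so that $a_i(\phi)$ is the degree of $F_\phi$ in $x_i$.

By invariance, $F_\phi$ has multiplicity $\delta(\phi)$ at $(1,\dots,1)$. Inversion of the coordinates is a local isomorphism there, so the polynomial $\prod_{i\notin\phi}x_i^{a_i(\phi)}\cdot F_\phi(x^{-1})$ has the same multiplicity. Its degree is $\sum_ia_i(\phi)-\delta(\phi)$, and \eqref{eq:drop} follows.

The vector $u(\pi)$ is the exponent of a monomial of $F$. Since $\pp_I\subseteq(x_i:i\in I)$, we get $\sum_{i\in I}u_i(\pi)\ge\ord_IF\ge m_I$.
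\end{proof}

In the rest of this section, $\delta$ is a scheme witnessing $D(d,m)\in\cP_n$. Inequality \eqref{eq:drop} forces $\delta=0$ on words of length $N$.

\begin{lemma}\label{lem:average}
For $W\subseteq[N]$, let $\widehat m(W)\ge0$ be the largest sum $\sum m_I$ over a family of disjoint sets $I\subseteq W$. If $W$ is random with an $S_N$-invariant distribution, then $\EE\,\widehat m(W)\le d\cdot\Pr(\{1,2\}\subseteq W)$.
\end{lemma}

\begin{proof}
If $\phi$ is an ordering of $[N]\setminus W$ and $\pi$ extends it, then $\widehat m(W)\le\sum_{i\in W}u_i(\pi)=\delta(\phi)$. By \eqref{eq:drop}, when $s\ge2$ letters remain, appending a uniformly random one multiplies $\delta$ by at most $1-2/s$ in expectation. So a uniformly random word of length $N-s$ has $\EE\,\delta\le d\binom s2/\binom N2$. Average over $s=|W|$.
\end{proof}

\subsection{Random elimination with thresholds}\label{sec:process}

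Lemma \ref{lem:average} tests one density of $W$ at a time. The following process tests all densities at once, and this is what keeps $n$ out of our constants.

Fix positive reals $\gamma_1,\dots,\gamma_N$, and let $\sigma_1,\dots,\sigma_N$ be independent and uniform in $(0,1)$. A parameter $\theta$, called time, decreases from $1$ to $0$. We build a word $\phi$, initially empty, by appending each unused letter $j$ at the first moment when one of the following happens:
\begin{itemize}
\item $\theta=\sigma_j$, in which case $j$ \emph{expires};
\item $a_j(\phi)\ge\gamma_j\theta$, in which case $j$ is \emph{forced}.
\end{itemize}
If several letters could be forced at the same time, we append the smallest and then test again. We ignore events of probability zero. The outcome is a word $\pi$ of length $N$, and we write $u_j=u_j(\pi)$. A letter that expires has $u_j\le\gamma_j\sigma_j$.

For each $j$, consider also the run in which $j$ is not allowed to expire. If $j$ is forced in that run, let $\zeta_j$ be the time at which this happens, and let $M_j$ be its drop divided by $\zeta_j$. Otherwise put $\zeta_j=M_j=0$. These quantities have the following properties.
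\begin{enumerate}
\item[(a)] They depend only on $(\sigma_l)_{l\ne j}$. For $\theta,M>0$, the event $\{\zeta_j>\theta,\ M_j\ge M\}$ depends only on $(\max(\sigma_l,\theta))_{l\ne j}$.
\item[(b)] In the original run, $j$ is forced exactly when $\sigma_j<\zeta_j$. It is then forced at time $\zeta_j$, and $M_j=u_j/\zeta_j\ge\max(\gamma_j,u_j)$.
\end{enumerate}

\begin{lemma}\label{lem:budget}
We have $\sum_j\EE M_j\le d$.
\end{lemma}

\begin{proof}
In the original run, let $\phi_\theta$ be the word at time $\theta$, and put
\[
V_\theta=\frac{\delta(\phi_\theta)}{\theta^2}+\sum_{j\text{ forced so far}}\frac{u_j}{\zeta_j^2}.
\]
This starts at $\delta(\varnothing)$ and does not change when a letter is forced. Given the history up to time $\theta$, the $\sigma_j$ of the unused letters are independent and uniform in $(0,\theta)$. In the variable $\log(1/\theta)$, each unused letter therefore expires at rate one, and $V$ has drift
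\[
\theta^{-2}\Bigl(2\delta(\phi_\theta)-\sum_{j\notin\phi_\theta}a_j(\phi_\theta)\Bigr)\le0 .
\]
As $V$ is bounded while $\theta$ stays away from $0$, we obtain $\EE V_\theta\le d$ for all $\theta>0$. Letting $\theta\to0$ and using (b) gives $\sum_j\EE[\mathbf 1_{\sigma_j<\zeta_j}M_j/\zeta_j]\le d$. Integrating the $j$-th term over $\sigma_j$ turns it into $\EE M_j$.
\end{proof}

\section{Correlation inequalities for Hilbert series}\label{sec:hilbert}

A naive parameter count adds up the proportions of forms lost to the various conditions, and it fails once the sum reaches one. We show that, when measured by Hilbert series, the surviving proportions can be multiplied instead.

\subsection{Homogeneous ideals}

For a homogeneous ideal $J\subseteq R$ and $0<t<1$, put
\[
\operatorname{dens}_t(J)=(1-t)^N\sum_{s\ge0}\dim(J_s)\,t^s .
\]
Suppose $J$ is monomial in some system of linear coordinates. Then $\operatorname{dens}_t(J)$ is the probability that a random monomial lies in $J$, when its exponents $u_j$ are independent with $\Pr(u_j\ge s)=t^s$.

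\begin{proposition}\label{prop:harris}
All homogeneous ideals $J,J'$ satisfy $\operatorname{dens}_t(J\cap J')\ge\operatorname{dens}_t(J)\operatorname{dens}_t(J')$.
\end{proposition}

\begin{proof}
Write $\mathsf H$ for the value of a Hilbert series at $t$. If $\ell$ is a linear form in a graded algebra $A$, then $\ell A$ is a quotient of $A(-1)$, so $\mathsf H(A/\ell A)\ge(1-t)\mathsf H(A)$. By reduction to the diagonal, $R/(J+J')$ is the quotient of $(R/J)\otimes_\Bbbk(R/J')$ by $N$ linear forms. Hence
\[
1-\operatorname{dens}_t(J+J')\ge(1-\operatorname{dens}_t J)(1-\operatorname{dens}_t J').
\]
It remains to use $\operatorname{dens}_t(J\cap J')+\operatorname{dens}_t(J+J')=\operatorname{dens}_t J+\operatorname{dens}_t J'$.
\end{proof}

This will suffice for Theorem \ref{thm:F}. For Theorem \ref{thm:main} the variables must be allowed very different degrees.

\subsection{Unequal degrees}

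For any ideal $J\subseteq R$ and $c\in\mathbb N^N$, let $J(c)$ be the space of elements of $J$ of degree at most $c_j$ in each $x_j$. For $t\in(0,1)^N$ put $h_J(t)=\sum_c\dim J(c)\,t^c$.

\begin{lemma}\label{lem:step}
Let $r\in T\subseteq[N]$ with $|T|\ge2$, and let $w\ge1$. Then
\[
h_{J\cap\pp_T^w}(t)\ \ge\ \Bigl(1-\prod_{j\in T\setminus r}w(1-t_jt_r)\Bigr)\,h_J(t).
\]
\end{lemma}

\begin{proof}
Regard elements of $R$ as polynomials in $y_j=x_j-x_r$, for $j\in T\setminus r$, with coefficients involving only $x_r$ and the variables outside $T$. Fix a monomial order in the $y_j$ that refines total degree, and filter $J(c)$ by the smallest exponent $v$ occurring in a polynomial. Let $Q^v(c)$ be the graded pieces, and put $h^v=\sum_c\dim Q^v(c)\,t^c$. Then
\[
h_J=\sum_vh^v,\qquad h_J-h_{J\cap\pp_T^w}=\sum_{|v|<w}h^v .
\]
Multiplication by $y_j$ is injective on the graded pieces and raises each of $v_j$, $c_j$ and $c_r$ by one. So $h^{v+v'}\ge h^v\prod_j(t_jt_r)^{v'_j}$. Summing over $v'$ gives $h^v\le h_J\prod_j(1-t_jt_r)$. There are at most $w^{|T|-1}$ exponents with $|v|<w$.
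\end{proof}

\begin{proposition}\label{prop:exist}
If $(b,\cT)$ is admissible, then $\bigcap_{(T,w)\in\cT}\pp_T^w$ contains a nonzero polynomial of degree at most $d(b,\cT)$. Consequently $\cL_n\subseteq\Eff(\M_{0,n})$.
\end{proposition}

\begin{proof}
Let $c\in\mathbb N^N$ be random, with probability proportional to $\prod_j(c_j+1)e^{-c_j/b_j}$. Then $\EE c_j=2/(e^{1/b_j}-1)\le2b_j$. For an ideal $J$ and $\tau>0$ define
\[
\Phi_\tau(J)=-\tau\log\EE\Bigl[\frac{\dim J(c)}{\dim R(c)}\,e^{-|c|/\tau}\Bigr].
\]
We use three properties of this quantity.
\begin{enumerate}
\item[(i)] $\Phi_\tau(R)\le\EE|c|\le2\sum_jb_j$, by Jensen's inequality.
\item[(ii)] $\Phi_{\tau'}(J)\le\Phi_\tau(J)$ for $\tau'\le\tau$. Indeed, let $f\in[0,1]$ be the ratio of dimensions, $z=e^{-|c|/\tau}$ and $p=\tau/\tau'\ge1$. Then $\EE[fz^p]\ge\EE[(fz)^p]\ge(\EE[fz])^p$.
\item[(iii)] If $\Phi_\tau(J)$ is finite, then $J$ has a nonzero element of degree at most $\Phi_\tau(J)$. Indeed, $J(c)=0$ when $|c|$ is less than the least degree of such an element.
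\end{enumerate}

The expectation defining $\Phi_\tau(J)$ is a constant multiple of $h_J(t)$, where $t_j=\exp(-1/b_j-1/\tau)$. For $(T,w)\in\cT$, let $r$ be the first element of $T$, and let $\tau_T$ be the value of $b$ at the second. At $\tau=\tau_T$, every $j\in T^-$ satisfies
\[
1-t_jt_r\le\frac1{b_j}+\frac1{b_r}+\frac2{\tau_T}\le\frac4{b_j}.
\]
We have $-\log(1-x)\le2x$ on $[0,\frac12]$. Lemma \ref{lem:step} and admissibility therefore give
\[
\Phi_{\tau_T}(J\cap\pp_T^w)\le\Phi_{\tau_T}(J)+2\tau_T\prod_{j\in T^-}\frac{4w}{b_j}
=\Phi_{\tau_T}(J)+8w\prod_{j\in T^\circ}\frac{4w}{b_j}.
\]
Start from $J=R$, and impose the conditions in order of decreasing $\tau_T$, using (ii) between consecutive steps. The first claim follows from (i) and (iii), and the second from Lemma \ref{lem:section}.
\end{proof}

\section{Comparison of the two cones}\label{sec:compare}

We now prove the converse in Theorem \ref{thm:main}. Let $D(d,m)\in\cP_n$ with $m_I=0$ for $|I|>k$, and let $\ell$ be a nonzero linear functional that is non-negative on $\cL_n$. Put $\nu_I=\ell(E_I)\ge0$. Since $\ell(B_{ij})\ge0$ for all $i,j$, we must have $\ell(H)>0$. Normalize so that $\ell(H)=1$. Then
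\begin{equation}\label{eq:pair}
\sum_{I\ni i,j}\nu_I\le1\qquad\text{for }i\ne j .
\end{equation}
By duality it is enough to prove $\sum_I\nu_Im_I\le3000k^6d$.

Replace each negative $m_I$ by zero, and round each positive $m_I$ down to a power of two. Then rescale the class by a power of two so that all $m_I$ are integers. The class stays in $\cP_n$, and the rounding loses at most a factor of two. So it suffices to show, for the new class, that
\begin{equation}\label{eq:goal}
X:=\sum_I\nu_Im_I\ \le\ 1500k^6d .
\end{equation}
Assume $X>0$. From now on $I$ ranges over the sets with $m_I>0$. Define
\[
\beta_j=\frac XN+\sum_{I\ni j}\nu_Im_I,\qquad b_j=\frac{\beta_j}{32k},\qquad\gamma_j=\frac{b_j}{4k^2}=\frac{\beta_j}{128k^3}.
\]
Then $\sum_j\beta_j\le2kX$, so $2\sum_jb_j\le X/8$.

\subsection{Passing to a spread subfamily}

For a family $\cF$ of sets, write
\[
\nu_\cF(T,w)=\sum_{I\in\cF,\ I\supseteq T,\ m_I=w}\nu_I .
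\]

\begin{lemma}\label{lem:spread}
There is a family $\cF$ with $X_\cF:=\sum_{I\in\cF}\nu_Im_I\ge\frac34X$ such that, for all $w$ and all $T$ with $|T|\ge2$,
\begin{equation}\label{eq:spread}
\nu_\cF(T,w)\le16\prod_{j\in T^\circ}\min\Bigl(1,\frac{4w}{b_j}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Begin with all sets in $\cF$ and with $\cT$ empty. Suppose there is a pair $(T,w)$ with $|T|\ge3$, with $4w\le b_j$ for all $j\in T$, and with
\[
\nu_\cF(T,w)>16\prod_{j\in T^\circ}\frac{4w}{b_j}.
\]
Add it to $\cT$, and remove from $\cF$ every $I\supseteq T$ with $m_I=w$. Repeat until no such pair exists.

By \eqref{eq:pair}, each chosen pair has $\prod_{T^-}(4w/b_j)\le\prod_{T^\circ}(4w/b_j)<\frac1{16}$, so $(b,\cT)$ is admissible. Let $X'=X-X_\cF$ be the mass removed. The rule for choosing pairs gives
\[
X'\ge\sum_{(T,w)\in\cT}16w\prod_{j\in T^\circ}\frac{4w}{b_j}.
\]
The class of $(b,\cT)$ has multiplicity at least $m_I$ at each removed $I$, and $\ell$ is non-negative on this class. Hence $X'\le d(b,\cT)\le X/8+X'/2$, that is, $X'\le X/4$.

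To check \eqref{eq:spread}, consider the initial segment $T'=\{j\in T:4w\le b_j\}$ of $T$. If $|T'|\ge3$, apply the stopping condition to $(T',w)$. Otherwise the product in \eqref{eq:spread} equals $1$, and \eqref{eq:pair} applies.
\end{proof}

\subsection{Planting a set in the elimination process}

Run the process of \S\ref{sec:process} with the thresholds $\gamma_j$. For $w>0$ put
\[
q_j(w)=\min\Bigl(1,\frac{w}{k\gamma_j}\Bigr),\qquad
\mu_j(w)=\frac{w}{k\,q_j(w)}=\max\Bigl(\gamma_j,\frac wk\Bigr).
\]

Fix $I\in\cF$ and abbreviate $q_l=q_l(m_I)$. Condition on the event that $q_l/k<\sigma_l<q_l$ for all $l\in I$. Since $\sum_{j\in I}u_j\ge m_I$, some $j\in I$ has
\[
u_j\ge m_I/k\ge\gamma_jq_j>\gamma_j\sigma_j .
\]
This letter is forced. By property (b), the event
\[
\mathcal E_{I,j}=\{\zeta_j>q_j/k,\ M_j\ge\mu_j(m_I)\}
\]
occurs. So the conditional probabilities of the events $\mathcal E_{I,j}$, for $j\in I$, add up to at least one.

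By property (a), $\mathcal E_{I,j}$ does not involve $\sigma_j$ and does not distinguish between values of $\sigma_l$ below $q_j/k$. Its conditional probability is therefore $\EE[\mathbf 1_{\mathcal E_{I,j}}\rho_{I,j}]$. Here $\rho_{I,j}$ is the product, over $l\in I\setminus j$, of the following probability densities in $\sigma_l$:
\[
\text{uniform on }(0,q_j/k)\ \text{ if }q_l\le q_j/k,\qquad
\text{uniform on }(q_l/k,\,q_l)\ \text{ otherwise.}
\]
In both cases the $l$-th factor is at most $\frac{k}{k-1}\cdot\frac1{r_l}$, where $r_l=\max(q_l,q_j/k)$.

Define
\[
Y_j=\sum_{I\in\cF,\ I\ni j}\frac{\nu_Im_I}{\sqrt{\mu_j(m_I)}}\;\rho_{I,j}.
\]
We have $\mathbf 1_{\mathcal E_{I,j}}\le\sqrt{M_j/\mu_j(m_I)}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:budget} now give
\begin{equation}\label{eq:CS}
X_\cF\ \le\ \sum_j\EE\bigl[\sqrt{M_j}\,Y_j\bigr]\ \le\ \sqrt d\,\Bigl(\sum_j\EE Y_j^2\Bigr)^{1/2}.
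\end{equation}

\subsection{The second moment}

\begin{lemma}\label{lem:second}
For $j\in I\in\cF$,
\[
\sum_{\substack{I'\in\cF,\ I'\ni j\\ m_{I'}\le m_I}}\frac{\nu_{I'}m_{I'}}{\sqrt{\mu_j(m_{I'})}}\;\EE[\rho_{I,j}\,\rho_{I',j}]\ \le\ 520k^5\sqrt{\mu_j(m_I)} .
\]
\end{lemma}

\begin{proof}
Let $q_l$ and $r_l$ be the numbers attached above to $(I,j)$, and put $\mu=\mu_j(m_I)$. For each $I'$ let
\[
U=\{l\in I\cap I':l\ne j,\ q_l<1\}.
\]
In each common variable, bound the factor of $\rho_{I,j}$ by its supremum, and then integrate. Since $(\frac k{k-1})^{k-1}\le e$, and $r_l=1$ when $q_l=1$, we get
\[
\EE[\rho_{I,j}\,\rho_{I',j}]\le e\prod_{l\in U}r_l^{-1}.
\]
The terms with $U=\varnothing$ contribute at most $e\beta_j/\sqrt{\gamma_j}=128ek^3\sqrt{\gamma_j}\le128ek^3\sqrt\mu$.

Now fix $U\ne\varnothing$ and a power of two $w\le m_I$, and put $T=U\cup\{j\}$. For $l\in U$ we have
\[
\frac{4w}{b_l}\le\frac{m_I}{k^2\gamma_l}=\frac{q_l}k\le\frac{r_l}k
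\qquad\text{and}\qquad\frac1{r_l}\le\frac k{q_j}.
\]
Also $\min(1,4w/b_j)\le q_j$. Apply \eqref{eq:spread} to $T$. If $j\notin T^\circ$, then $T^\circ$ contains all but one element of $U$, so
\[
\nu_\cF(T,w)\prod_{l\in U}r_l^{-1}\le16\,k^{1-|U|}\cdot\frac k{q_j}.
\]
If $j\in T^\circ$, then $T^\circ$ contains all but two elements of $U$, so
\[
\nu_\cF(T,w)\prod_{l\in U}r_l^{-1}\le16\,q_j\,k^{2-|U|}\Bigl(\frac k{q_j}\Bigr)^2 .
\]
Both bounds are at most $16k^{4-|U|}/q_j$.

It remains to sum over $U$ and $w$. We have $\sum_Uk^{-|U|}\le(1+1/k)^k\le e$. Halving $w$ divides $w/\sqrt{\mu_j(w)}$ by at least $\sqrt2$, so $\sum_{w\le m_I}w/\sqrt{\mu_j(w)}\le4m_I/\sqrt\mu$. The terms with $U\neq\varnothing$ thus contribute at most
\[
e\cdot\frac{16ek^4}{q_j}\cdot\frac{4m_I}{\sqrt\mu}=64e^2k^5\sqrt\mu .
\]
Finally, $128ek^3+64e^2k^5\le520k^5$ for $k\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
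The inclusions are Propositions \ref{prop:outer} and \ref{prop:exist}. For the converse, expand $Y_j^2$ as a sum over pairs $(I,I')$. By symmetry it is at most twice the sum over the pairs with $m_{I'}\le m_I$. Lemma \ref{lem:second} gives
\[
\sum_j\EE Y_j^2\le1040k^5\sum_j\sum_{I\in\cF,\ I\ni j}\nu_Im_I\le1040k^6X_\cF .
\]
By \eqref{eq:CS}, $X_\cF\le1040k^6d$. Since $X\le\frac43X_\cF$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For $k=4,8,16,\dots$, let $m^{(k)}$ agree with $m$ when $k/2<|I|\le k$ and vanish otherwise. Then $D(d,m^{(k)})\in\cP_n$, so $D(d,\,m^{(k)}/(3000k^6))\in\cL_n$. Add these classes with weights $2/k$, whose sum is at most one. The resulting multiplicity at $I$ is $m_I/(1500k^7)\ge m_I/(C|I|^7)$, because $k<2|I|$. Adding non-negative multiples of $H$ and the $E_I$ gives the stated class.
\end{proof}

\section{F-nef divisors}\label{sec:F}

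Let $D(d,m)$ be integral and F-nef. Extend $m$ to all subsets of $[N]$ by setting $m_{[N]}=d$ and $m_S=0$ for $|S|\le2$. An F-curve corresponds to a partition of the $n$ markings into four nonempty parts \cite{KM96,GKM}. If $A,B,C\subset[N]$ are the three parts not containing $n$, then the degree of $D(d,m)$ on this curve is
\[
m_{A\cup B\cup C}-m_{A\cup B}-m_{A\cup C}-m_{B\cup C}+m_A+m_B+m_C\ \ge\ 0 .
\]
For $S\subseteq[N]\setminus i$ put $g_i(S)=m_{S\cup i}-m_S$. Taking $C=\{i\}$ shows that $g_i$ is superadditive on disjoint sets. It vanishes on singletons, so it is non-negative and monotone. Its maximum is $d-m_{[N]\setminus i}\le a$. If $a=0$ the class is zero, so we assume $a\ge1$.

For each $i$, use the linear coordinates $x_i$ and $y_j=x_j-x_i$ for $j\ne i$. Let $J_i$ be the span of the monomials $x_i^{u_i}\prod_jy_j^{u_j}$ such that
\begin{equation}\label{eq:Ji}
g_i(\{j\ne i:u_j<s\})<s\qquad\text{for all integers }s\ge1 .
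\end{equation}
Since $g_i$ is monotone, $J_i$ is a homogeneous ideal.

\begin{lemma}\label{lem:contain}
Every nonzero $F\in\bigcap_iJ_i$ has $\ord_SF\ge m_S$ whenever $|S|\ge2$.
\end{lemma}

\begin{proof}
Let $S$ be a minimal counterexample, so that $|S|\ge3$. Choose $i\in S$ for which $s=g_i(S\setminus i)$ is largest, and expand $F$ in the coordinates attached to $i$. Some monomial of $F$ has $\sum_{l\in S\setminus i}u_l<m_S$. For $j\in S\setminus i$, minimality of $S$ gives $\sum_{l\in S\setminus\{i,j\}}u_l\ge m_{S\setminus j}$. Subtracting,
\[
0\le u_j<g_j(S\setminus j)\le s\qquad\text{for all }j\in S\setminus i .
\]
So $s\ge1$ and $g_i(\{j\ne i:u_j<s\})\ge g_i(S\setminus i)=s$. This contradicts \eqref{eq:Ji}.
\end{proof}

The next estimate uses the covering argument familiar from ballot theorems and maximal inequalities.

\begin{lemma}\label{lem:ballot}
For $t=1-\frac1{3a}$ we have $\operatorname{dens}_t(J_i)\ge\frac12$.
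\end{lemma}

\begin{proof}
Since $t^s\ge1-\frac s{3a}$, the random exponents stochastically dominate independent uniform elements of $\{0,\dots,3a-1\}$. Condition \eqref{eq:Ji} is preserved when exponents increase, so we may use these uniform exponents instead.

Call $c\in\{0,\dots,2a\}$ \emph{bad} if $g_i(\{j\ne i:c\le u_j<c+s\})\ge s$ for some $1\le s\le a$. All $c$ are bad with the same probability. Because $g_i\le a$, condition \eqref{eq:Ji} fails exactly when $0$ is bad.

Take the smallest bad $c$ with a witnessing interval $[c,c+s)$, then the smallest bad point beyond this interval, and so on. The intervals obtained are disjoint and cover all bad points. By superadditivity their total length is at most $a$. So each point is bad with probability at most $a/(2a+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Let $J=\bigcap_iJ_i$. Proposition \ref{prop:harris} and Lemma \ref{lem:ballot} give $\operatorname{dens}_t(J)\ge2^{-N}$.

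Suppose $J$ had no nonzero element of degree at most $9aN$. Then $\operatorname{dens}_t(J)\le\Pr(\sum_ju_j>9aN)$, where the $u_j$ are independent with $\Pr(u_j\ge s)=t^s\le e^{-s/(3a)}$. Each $u_j/(3a)$ is dominated by an exponential variable $\xi_j$ of mean one. Markov's inequality applied to $\exp(\frac23\sum_j\xi_j)$ gives
\[
\operatorname{dens}_t(J)\le\Pr\Bigl(\sum_j\xi_j>3N\Bigr)\le(3e^{-2})^N<2^{-N},
\]
a contradiction. By Lemmas \ref{lem:contain} and \ref{lem:section}, $D(9aN,m)$ is effective.

Let $a_i$ be the degree of $D(d,m)$ on a fiber of the map forgetting the $i$-th point. For $i=n$ the fiber is a rational normal curve through the $N$ blown-up points, so
\[
a_n=(N-2)d-\sum_{i\le N}(d-a_i)=\sum_{i\le N}a_i-2d .
\]
Under a transitive symmetry group all $a_i$ equal $a$. Then $2d=(N-1)a$, and $9aN=18dN/(N-1)\le24d$.
\end{proof}

\section{Comparison with hypertree divisors}\label{sec:few}

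\begin{proof}[Proof of Theorem \ref{thm:few}]
Put $p=\binom k2/\binom N2$, so that $6/N^2\le p\le k^2/N^2$. Let $D(d',m')$ be one of the generators of $\mathcal C$. It lies in $\cP_n$, so $d'\ge0$ and $m'_I\le d'$ for all $I$. By Lemma \ref{lem:average}, the mean of $\max(m'_I,0)$ over all $k$-sets is at most $pd'$.

Choose $s=\lceil N^2\log G\rceil$ independent uniform $k$-sets $T_1,\dots,T_s$. If $d'>0$, Chernoff's bound shows that the inequality
\begin{equation}\label{eq:sample}
\frac1s\sum_{i=1}^sm'_{T_i}\le2pd'
\end{equation}
fails with probability at most $e^{-ps/3}\le G^{-2}$. If $d'=0$, it always holds. So for some choice of the $T_i$, inequality \eqref{eq:sample} holds for all generators, and hence on all of $\mathcal C$.

Apply Proposition \ref{prop:exist} to the pairs $(T_i,1)$, with every $b_j$ equal to $b=8(s/N)^{1/(k-1)}$. These data are admissible, since $(4/b)^{k-1}=2^{1-k}N/s\le\frac12$. We obtain an effective class $D(d,m)$ with $m=1$ on the $T_i$, with $m=0$ elsewhere, and with
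\[
d\le2Nb+2sb\,(4/b)^{k-1}\le3Nb .
\]
If $D(Kd,m)\in\mathcal C$, then \eqref{eq:sample} gives $1\le2pKd\le6k^2bK/N$. The theorem follows because $s/N\le2N\log G$.
\end{proof}

A hypertree on a subset of the markings consists of at most $n-2$ subsets \cite{CT13}. There are thus at most $2^{n^2}$ hypertree divisors, pull-backs included. The degree two classes of \cite{DGJ} are indexed by a graph and a choice of $\psi$-class, so they number at most $n2^{n^2}$. In total $\log G=O(n^2)$, and we obtain the following.

\begin{corollary}
Fix $k\ge5$. In Theorem \ref{thm:main}, replace $\cL_n$ by the cone spanned by the boundary divisors, the hypertree divisors and the degree two generators of \cite{DGJ}. Then the factor $3000k^6$ must be replaced by one that is at least $c_kn^{1-3/(k-1)}$, where $c_k>0$.
\end{corollary}

\section{Further questions}

\begin{itemize}
\item Can the factor $3000k^6$ be replaced by an absolute constant, perhaps after adding inequalities to Definition \ref{def:P}? One candidate is $a_i(\phi j)\le a_i(\phi)$, which holds for the scheme of any section.
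\item Can $aN$ in Theorem \ref{thm:F} be replaced by a constant multiple of $d$ for every F-nef class? Is every F-nef class pseudo-effective?
\item Proposition \ref{prop:exist} gives no equations. Can one write down balanced complexes of degree $O(n^{3/2})$ that vanish along all the diagonals of a Steiner triple system?
\end{itemize}

\end{document}
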